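\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Mg}{\mathcal M_g}
\newcommand{\Eg}{\mathbb E^{\rm WP}_g}
\newcommand{\Sig}{\Sigma^2_{\rm GOE}(f)}
\newcommand{\fh}{\widehat f}
\newcommand{\intinf}{\int_{-\infty}^\infty}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of the CLT on random surfaces]
{A short proof of the Central Limit Theorem for eigenvalue statistics
on random surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rudnick and Wigman proved that a smooth count of the Laplace eigenvalues of a
Weil--Petersson random hyperbolic surface becomes Gaussian, with the GOE
variance, when the genus tends to infinity and the energy window then shrinks.
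We give a short proof. The large genus limit is obtained from the
Mirzakhani--Petri theorem by approximating with step functions. The short window
limit is then one application of bounded convergence, which gives the Gaussian
law and its variance together. Neither the theory of point processes nor
estimates of higher moments or cumulants are needed.
\end{abstract}

\maketitle

\section{Introduction}

Write the Laplace eigenvalues of a closed hyperbolic surface $X$ of genus
$g\ge2$ as $\frac14+r_j^2$. Fix $\tau>0$ and a real, even, nonzero function $f$
such that
\[
\fh(x)=\frac1{2\pi}\intinf f(r)e^{-irx}\,dr
\]
is smooth and supported in some interval $[-A,A]$. For $L\ge1$, the sum
\[
N_{L,\tau}(X)=\sum_{j\ge0}\Big(f\big(L(r_j-\tau)\big)+f\big(L(r_j+\tau)\big)\Big)
\]
is a smooth count of the $r_j$ within about $1/L$ of $\tau$. We regard it as a
random variable on the moduli space $\Mg$ with the Weil--Petersson probability
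measure, and write $\Eg$ for the expectation.

Berry \cite{Berry} predicted that for a chaotic system with time reversal
symmetry, such counts fluctuate as they do in the Gaussian Orthogonal Ensemble.
Rudnick \cite{R} proved that when $g\to\infty$ and then $L\to\infty$, the
variance of $N_{L,\tau}$ does tend to the GOE value
\[
\Sig=2\intinf|x|\fh(x)^2\,dx .
\]
Rudnick and Wigman \cite{RW} went on to find the limiting distribution. The
purpose of this note is to give a simpler proof of their result:

\begin{thm}[Rudnick--Wigman]\label{thm:main}
If $h$ is bounded and continuous on $\R$, then
\[
\lim_{L\to\infty}\lim_{g\to\infty}
\Eg\, h\bigg(\frac{N_{L,\tau}-\Eg N_{L,\tau}}{\sqrt{\Sig}}\bigg)
=\frac1{\sqrt{2\pi}}\intinf h(t)e^{-t^2/2}\,dt .
\]
\end{thm}

We follow \cite{RW} in starting from Selberg's trace formula and the Poisson
limit theorem of Mirzakhani and Petri \cite{MP}. From there, the proof in
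\cite{RW} shows that a singular functional on point configurations is vaguely
continuous, passes to a Poisson process by the continuous mapping theorem, and
estimates every cumulant of order at least three. It also draws on three results
of \cite{R}: bounds for the weight of a geodesic in two ranges of its length, the
evaluation of the variance as a double sum over iterates of geodesics, and,
implicitly, the convergence of the expectations by which one centers.

Here all of these are replaced by two short steps. The first
(Lemma~\ref{lem:genus}) approximates the weight by a step function. As the
approximation is in the mean, it handles the distribution and the centering at
the same time. The second (Proposition~\ref{prop:window}) rescales lengths by
$L$. One inequality for $\sinh$ then turns the logarithm of the characteristic
function into the integral of a bounded function over the fixed interval
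$[0,A]$, and its limit, variance included, can be read off. We use no result of
\cite{R} or \cite{RW}. The geometric facts that we quote are stated in
\S\ref{sec:inputs}; they underlie the original proof as well, directly or
through \cite[Proposition~4.1]{R}.

The probabilistic devices are classical. Step functions give the usual proof of
Campbell's theorem \cite[\S3.2]{Kingman}, and the form in which we write the
exponent in \eqref{eq:rescaled} is Kolmogorov's representation of an infinitely
divisible law of finite variance \cite[\S28]{Bill}. The main term at the end is
evaluated as in \cite[Lemma~5.2]{R}.

For random covers of a fixed surface, the variance was found by Naud
\cite{Naud}, and central limit theorems by Maoz \cite{Maoz} and Moy \cite{Moy}.
Closer to this note, Leung \cite{Leung} has adapted \cite{RW} to counts of prime
geodesics. He keeps the point process argument, and replaces the cumulants by a
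Taylor expansion and estimates for three moments.

\section{Background on the length spectrum}

\subsection{Geodesics of bounded length}\label{sec:inputs}
Throughout, $\gamma$ runs over the primitive unoriented closed geodesics of $X$,
and $\ell_\gamma$ is the length of $\gamma$. Put
\[
N_g(I)=\#\{\gamma:\ell_\gamma\in I\},\qquad
d\nu(x)=\frac{2\sinh^2(x/2)}{x}\,dx\quad(x>0).
\]

\begin{thm}[Mirzakhani--Petri]\label{thm:MP}
Let $I_1,\dots,I_n$ be disjoint intervals of the form $(a,b]$ with
$0<a<b<\infty$. As $g\to\infty$, the counts $N_g(I_j)$ converge jointly in
distribution to independent Poisson variables with means $\nu(I_j)$, and
$\Eg N_g(I_j)\to\nu(I_j)$.
\end{thm}

The first assertion is \cite[Theorem~4.1]{MP}. The second is the first moment
case of \cite[Propositions~4.2 and~4.5]{MP}, from which that theorem is deduced.
The intervals there are closed and may share endpoints. This makes no
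difference, since by the convergence of means the expected number of geodesics
of any one prescribed length tends to zero.

For very short geodesics we use a bound of Mirzakhani
\cite[\S4.2]{Mir}:\footnote{We recall the reason, with $V_{g,n}$ denoting
Weil--Petersson volumes. Primitive geodesics of length at most $1$ are simple
\cite[Chapter~4]{Buser}, so by Mirzakhani's integration formula the expectation
is
$\ll V_g^{-1}\int_0^1\big(V_{g-1,2}(x,x)+\sum_{0<i<g}V_{i,1}(x)V_{g-i,1}(x)\big)dx$.
By \cite[\S3]{Mir}, the integrand is at most $e^x$ times its value at $x=0$, and
that value is $O(V_g)$.}
\begin{equation}\label{eq:Mir}
\sup_{g\ge2}\ \Eg\sum_{\ell_\gamma\le1}\frac1{\ell_\gamma}<\infty .
\end{equation}

\subsection{Sums over geodesics}
For a real function $u$ on $(0,\infty)$ vanishing for large $x$, define the
centered sum
\[
S(u)=\sum_\gamma u(\ell_\gamma)-\Eg\sum_\gamma u(\ell_\gamma)
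\]
whenever the expectation exists. Set
\[
\psi(s)=e^{is}-1-is ,
\]
so that a Poisson variable $P$ of mean $\lambda$ satisfies
$\mathbb E\,e^{is(P-\lambda)}=e^{\lambda\psi(s)}$.

\begin{lem}\label{lem:genus}
Let $u:(0,\infty)\to\R$ be continuous and vanish for large $x$, and suppose that
$xu(x)\to0$ as $x\to0$. Then
\begin{equation}\label{eq:genus}
\lim_{g\to\infty}\Eg\, e^{iS(u)}=\exp\int_0^\infty\psi(u)\,d\nu .
\end{equation}
\end{lem}

\begin{proof}
For a step function $v=\sum_j c_j\mathbf 1_{I_j}$, with the $I_j$ as in
Theorem~\ref{thm:MP}, that theorem gives
$\Eg e^{iS(v)}\to\prod_j e^{\nu(I_j)\psi(c_j)}$. This is \eqref{eq:genus}
for $v$.

Let $u$ vanish beyond $R>1$. By \eqref{eq:Mir} and the convergence of
$\Eg N_g((1,R])$, there is a constant $C$ with
$\Eg\sum_{\ell_\gamma\le R}1/\ell_\gamma\le C$ for all large $g$. In particular
$S(u)$ is defined for these $g$. Given $\eps>0$, choose a step function $v$ as
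above, vanishing beyond $R$, such that
\[
|u(x)-v(x)|\le\eps/x,\qquad 0<x\le R .
\]
Indeed, $v=0$ will do on some interval $(0,\delta]$, and $u$ is uniformly
continuous on $[\delta,R]$. Since $e^{is}$ and $\psi(s)$ are Lipschitz with
constants $1$ and $2$,
\begin{gather*}
\big|\Eg e^{iS(u)}-\Eg e^{iS(v)}\big|\le\Eg|S(u-v)|\le2C\eps,\\
\Big|\int_0^\infty\psi(u)\,d\nu-\int_0^\infty\psi(v)\,d\nu\Big|
\le2\eps\int_0^R\frac{d\nu(x)}x ,
\end{gather*}
and the last integral is finite. Now let $g\to\infty$ and then $\eps\to0$.
\end{proof}

\section{Reduction to a single integral}

From now on, implied constants depend only on $f$.

\subsection{The weight of a geodesic}
For even $\phi$ with $\widehat\phi\in C_c^\infty(\R)$, Selberg's trace formula
\cite[\S9.5]{Buser} reads
\[
\sum_{j\ge0}\phi(r_j)=(g-1)\intinf\phi(r)\,r\tanh(\pi r)\,dr
+\sum_\gamma\sum_{k\ge1}
\frac{\ell_\gamma\,\widehat\phi(k\ell_\gamma)}{\sinh(k\ell_\gamma/2)} .
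\]
We apply it to $\phi(r)=f(L(r-\tau))+f(L(r+\tau))$, for which
$\widehat\phi(x)=\frac2L\fh(x/L)\cos(\tau x)$. The integral is constant on
$\Mg$, so
\[
N_{L,\tau}-\Eg N_{L,\tau}=S(H_L),\qquad
H_L(x)=\frac{2x}L\sum_{k\ge1}\frac{\fh(kx/L)\cos(k\tau x)}{\sinh(kx/2)} .
\]
The sum is locally finite, so $H_L$ is continuous on $(0,\infty)$. It vanishes
for $x>AL$.

For $k\ge2$, convexity gives $\sinh(kx/4)\ge\frac k2\sinh(x/2)$. Also
$\cosh s\ge\max(1,s)\ge\sqrt s$ for $s\ge0$. Therefore
\[
\sinh(kx/2)=2\sinh(kx/4)\cosh(kx/4)\ge\tfrac12k^{3/2}x^{1/2}\sinh(x/2).
\]
As $\sum k^{-3/2}$ converges, we get for all $x>0$
\begin{equation}\label{eq:H}
H_L(x)=\frac{2x}{L\sinh(x/2)}\Big(\fh(x/L)\cos(\tau x)+O\big(x^{-1/2}\big)\Big).
\end{equation}
This is the only estimate for $H_L$ that we need.

\subsection{The large genus limit}
By \eqref{eq:H}, $xH_L(x)\to0$ as $x\to0$. So Lemma~\ref{lem:genus} applies to
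$u=tH_L$ for every real $t$, and gives
\begin{equation}\label{eq:cf}
\lim_{g\to\infty}\Eg\, e^{itS(H_L)}=e^{\Psi_L(t)},\qquad
\Psi_L(t):=\int_0^\infty\psi(tH_L)\,d\nu .
\end{equation}
It remains to prove:

\begin{prop}\label{prop:window}
We have $\Psi_L(t)=O(t^2)$, and for each real $t$,
\[
\lim_{L\to\infty}\Psi_L(t)=-\tfrac12t^2\,\Sig .
\]
\end{prop}

To see that this suffices, recall L\'evy's continuity theorem
\cite[\S26]{Bill}: if the characteristic functions of a sequence of laws converge
pointwise to a function continuous at $0$, then the laws converge weakly to a law
with that characteristic function. By \eqref{eq:cf} and the first assertion of
the proposition, the law of $S(H_L)$ converges as $g\to\infty$ to a law $\mu_L$
with characteristic function $e^{\Psi_L}$. Thus the inner limit in
Theorem~\ref{thm:main} exists. By the second assertion, $\mu_L$ converges as
$L\to\infty$ to the centered Gaussian of variance $\Sig$, as the theorem claims.

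\subsection{The short window limit}

\begin{proof}[Proof of Proposition~\ref{prop:window}]
Write $\psi(s)=-\frac12s^2q(s)$. By Taylor's theorem, $q$ is continuous with
$|q|\le1$ and $q(0)=1$. Substitute $x=Ly$, with $0<y\le A$. By \eqref{eq:H},
\[
H_L(x)^2\,d\nu(x)
=8\Big(\sqrt y\,\fh(y)\cos(\tau Ly)+O\big(L^{-1/2}\big)\Big)^2dy ,
\]
and hence
\begin{equation}\label{eq:rescaled}
\Psi_L(t)=-4t^2\int_0^A q\big(tH_L(Ly)\big)\,y\fh(y)^2\cos^2(\tau Ly)\,dy
+O\Big(\frac{t^2}{\sqrt L}\Big).
\end{equation}
The integrand is $O(1)$, so $\Psi_L(t)=O(t^2)$.

For fixed $y>0$, \eqref{eq:H} shows that $H_L(Ly)\to0$ as $L\to\infty$, so that
$q(tH_L(Ly))\to1$. By bounded convergence, replacing $q$ by $1$ in
\eqref{eq:rescaled} changes the integral by $o(1)$. Thus
\[
\Psi_L(t)=-2t^2\int_0^A y\fh(y)^2\big(1+\cos(2\tau Ly)\big)\,dy+o(1).
\]
Since $\tau>0$, the Riemann--Lebesgue lemma shows that this tends to
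\[
-2t^2\int_0^Ay\fh(y)^2\,dy=-\tfrac12t^2\,\Sig .\qedhere
\]
\end{proof}

Theorem~\ref{thm:main} is now proved.

\begin{remark}
The value of $\tau$ matters only in the use of the Riemann--Lebesgue lemma. So
$\tau$ may vary with $L$, provided that $\tau L\to\infty$. At $\tau=0$ the
natural statistic is $\sum_jf(Lr_j)=\frac12N_{L,0}$, and the same proof gives a
Gaussian limit of variance $\frac12\Sig$.
\end{remark}

\end{document}
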